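\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{construction}[theorem]{Construction}
\newcommand{\Pb}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\Op}{O_{\Pb}}
\newcommand{\convd}{\stackrel{d}{\longrightarrow}}
\newcommand{\Hin}{H^{\mathrm{in}}}
\newcommand{\Hout}{H^{\mathrm{out}}}

\title{First passage percolation on random graphs\\ with arbitrary degrees}
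\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine for which degree sequences the hopcount of first passage
percolation on the configuration model obeys a central limit theorem. The
degrees are at least two, and a positive fraction of the total degree comes
from vertices of degree at least three. Otherwise they are arbitrary: we assume
no moment bound, no power law and no limiting distribution. The edge weights
are i.i.d., from a class that contains the uniform and gamma laws and all
positive powers of an exponential variable.

We prove that the hopcount between two uniform vertices is asymptotically
normal if and only if the largest degree is negligible compared with the total
degree. The asymptotic mean and variance are then of order $\log N$, where
$N=(\sum_w d_w)^2/\sum_w d_w^2$. For exponential weights they are equal, and we
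give one formula for them that holds for all degree sequences.

This settles the two critical cases left open by Bhamidi, van der Hofstad and
Hooghiemstra [\emph{Ann. Appl. Probab.} \textbf{20} (2010) 1907--1965]. For
exponential weights and pure power-law degrees, the mean and variance are
$\log n$ when $\tau=3$ and $2\log\log n$ when $\tau=2$.
\end{abstract}

\section{Introduction}

When traffic in a network follows paths of least cost, the number of links that
a message crosses is called its \emph{hopcount}. It depends on two features of
the network.
\begin{itemize}
\item[(a)] The degrees. Observed degree sequences are very uneven, and it is
hard to decide whether they follow a power law, with which exponent, and up to
which cut-off. Graph distances are sensitive to all of these details.
\item[(b)] The edge costs. In first passage percolation they are independent
and identically distributed. Their distribution is rarely known, and there is
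little reason to expect it to be exponential.
\end{itemize}

Bhamidi, van der Hofstad and Hooghiemstra \cite{BHH10} found that the hopcount
is much more robust than the graph distance. They considered the configuration
model with exponential weights and i.i.d.\ degrees with power-law exponent
$\tau$. Both for $\tau>3$ and for $\tau\in(2,3)$, they proved a central limit
theorem (CLT) with mean and variance proportional to $\log n$. They conjectured
that the CLT persists at $\tau=3$ and for powers of exponential weights,
expected it to extend to deterministic degrees, and left $\tau=2$ open. In
\cite{BHH17} they treated general weights under a condition slightly stronger
than finite variance of the degrees.

These questions are instances of a single one: how far does the Gaussian
behavior of the hopcount extend? For a large class of weights we give the
following answer.
\begin{quote}
\emph{The hopcount is asymptotically normal unless one vertex holds a positive
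fraction of the total degree. Its mean and variance are of the order of the
logarithm of the effective number of vertices,
$(\sum_w d_w)^2/\sum_w d_w^2$.}
\end{quote}

There is one proof for all degree sequences. It covers sparse and dense graphs,
critical and truncated power laws, and sequences that behave differently on
different scales. In this generality the neighborhood of a vertex has no fixed
growth rate and no scaling limit. We therefore study the weight that
\emph{remains} along the optimal path. On a tree this is a Markov chain, and in
a suitable coordinate its steps satisfy bounds that do not depend on the
degrees.

\section{Notation and definitions}\label{sec:not}

For each $n$, let $d_1,\dots,d_n$ be integers with even sum $\ell$. They may
depend on $n$ in any way. The configuration model (CM) is the multigraph
obtained by giving vertex $w$ a set of $d_w$ \emph{stubs} and matching all stubs
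uniformly at random. Write
\begin{equation}
p_w=\frac{d_w}{\ell},\qquad N=\Bigl(\sum_w p_w^2\Bigr)^{-1},\qquad
\Phi_n(x)=\sum_w p_w\bigl(1-(1-x)^{d_w-1}\bigr).
\end{equation}
We call $p(A)=\sum_{w\in A}p_w$ the \emph{mass} of a set $A$ of vertices. With
$p_{\max}=\max_wp_w$, we have $N\le n$ and $p_{\max}^2\le1/N\le p_{\max}$. Thus
$N\to\infty$ if and only if $p_{\max}\to0$.

\begin{condition}[Degrees]\label{cond:D}
All degrees are at least $2$, and $p(\{w:d_w\ge3\})\ge c_0$ for a constant
$c_0>0$.
\end{condition}

Every edge, including each of a set of parallel edges, receives an independent
weight with distribution function $F$.

\begin{condition}[Weights]\label{cond:W}
For some $y_*\in(0,\infty]$, the law $F$ has a density $f$ that is positive and
continuous on $(0,y_*)$ and zero elsewhere. It is bounded on $[y,\infty)$ for
every $y>0$, and
\[
0<\liminf_{y\downarrow0}\frac{yf(y)}{F(y)}
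\le\limsup_{y\downarrow0}\frac{yf(y)}{F(y)}<\infty .
\]
\end{condition}

Examples are the uniform and gamma laws, and the law of $E^s$ with $E$
exponential and $s>0$. The letters $c,C$ denote positive constants whose values
may change. Condition~\ref{cond:W} gives
\begin{equation}\label{eq:W1}
f(y)\le \frac{CF(y)}{y\wedge1},\qquad F(ay)\le Ca^CF(y)\qquad(y>0,\ a\ge1),
\end{equation}
and, for each fixed $y_0<y_*$,
\begin{equation}\label{eq:W2}
f(y)\ge \frac{cF(y)}{y},\qquad F(ay)\le a^cF(y)\qquad(0<y\le y_0,\ 0<a\le1).
\end{equation}
By \eqref{eq:W1}, $\int e^{-\lambda y}F(dy)\le CF(1/\lambda)$. Take $\lambda$ to
be a large multiple of $1/\kappa$, and use \eqref{eq:W2} and Chernoff's bound.
For every $Q$ we obtain a constant $C$ such that
\begin{equation}\label{eq:W3}
\nu^kF^{*k}(t)\le2^{-k}e^{Ct/\kappa}
\qquad\text{whenever } 0<\kappa\le y_0 \text{ and } 0\le\nu F(\kappa)\le Q .
\end{equation}

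Let $v,v'$ be independent uniform vertices. The hopcount $H_n$ is the number of
edges on the path of least weight between them, with $H_n=\infty$ if there is no
path. We write $Z$ for a standard normal variable, $a\asymp b$ for
$cb\le a\le Cb$, and w.h.p.\ for ``with probability tending to one''.

\section{Results}

Section~\ref{sec:general} contains the general theorem, and
Section~\ref{sec:exp} its explicit form for exponential weights.

\subsection{Shortest-weight paths for arbitrary degrees}\label{sec:general}

Consider a branching process that starts from one individual in generation $1$.
Lifetimes have law $F$, and a dying individual leaves $d_w-1$ children with
probability $p_w$. At each death, toss a coin with success probability
$N^{-1/2}$. Let $\cG_n$ be the generation of the individual at whose death the
first success occurs.

\begin{theorem}[CLT for arbitrary degrees]\label{thm:main}
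Assume Conditions~\ref{cond:D} and~\ref{cond:W}.
\begin{itemize}
\item[(a)] Suppose that $p_{\max}\to0$, and let $\mu_n=2\E[\cG_n]$. There are
$\sigma_n>0$ such that
\begin{equation}\label{eq:main}
\frac{H_n-\mu_n}{\sigma_n}\convd Z,\qquad \mu_n\asymp\sigma_n^2\asymp\log N .
\end{equation}
The bounds hold for large $n$, with constants depending only on $F$ and $c_0$.
The same limit holds with $H_n$ replaced by the sum of two independent copies
of $\cG_n$.
\item[(b)] Along any subsequence on which $p_{\max}$ is bounded away from zero,
$H_n=\Op(1)$.
\end{itemize}
Consequently, $H_n$ satisfies a CLT for some centering and scaling if and only if
$\max_wd_w=o(\sum_wd_w)$.
\end{theorem}

For i.i.d.\ degrees with finite mean, $p_{\max}\to0$ almost surely. So,
conditionally on the degrees, the CLT holds for \emph{every} degree distribution
on $\{2,3,\dots\}$ that has finite mean and is not concentrated at $2$.

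\subsection{Exponential weights and the critical exponents}\label{sec:exp}

\begin{theorem}[Precise asymptotics for exponential weights]\label{thm:exp}
Assume Condition~\ref{cond:D} and $p_{\max}\to0$, and let the weights be
exponential. Then $(H_n-\lambda_n)/\sqrt{\lambda_n}\convd Z$, where
\begin{equation}\label{eq:lambda}
\lambda_n=\log N+2\int_0^{1/2}\frac{dx}{N^{-1/2}+\Phi_n(x)-x}.
\end{equation}
\end{theorem}

\begin{corollary}[The cases $\tau=3$ and $\tau=2$]\label{cor:crit}
Let the weights be exponential. Let the degrees be i.i.d.\ copies of $D\ge2$,
with one stub added if their sum is odd.
\begin{itemize}
\item[(a)] Suppose that $\Pb(D>x)$ is regularly varying with index $-2$, and let
$\nu=\E[D(D-1)]/\E[D]$. Then the CLT of Theorem~\ref{thm:exp} holds, and
$\lambda_n/\log n\to\nu/(\nu-1)$ in probability, the limit being $1$ if
$\nu=\infty$.
\item[(b)] If $\Pb(D>x)\asymp x^{-2}$ for large $x$, then
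$(H_n-\log n)/\sqrt{\log n}\convd Z$.
\item[(c)] If $\Pb(D>x)\asymp x^{-1}(\log x)^{-\beta}$ for large $x$, where
$\beta\ge0$, then
\[
\frac{H_n-2(\beta\vee1)\log\log n}{\sqrt{2(\beta\vee1)\log\log n}}\convd Z .
\]
\end{itemize}
\end{corollary}

\subsection{Discussion and related literature}

\paragraph{Earlier results on the hopcount.}
For the CM, the CLT was proved in \cite{BHH10} for exponential weights when
$\tau>3$ or $\tau\in(2,3)$. It was proved in \cite{BHH17} for all weights with a
density, when the degree distribution converges and satisfies a uniform
$X^2\log X$ condition. For $\tau\in(1,2)$ and exponential weights the hopcount
is tight \cite{BHH10b}. Corollary~\ref{cor:crit}(a) is the conjecture on
$\tau=3$ in \cite[Section~3.3]{BHH10}, and part (c) answers the question on
$\tau=2$ raised there. Theorem~\ref{thm:main} gives the CLT conjectured there
for the weights $E^s$, for all $s>0$ and all $\tau\ge2$.

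The \emph{weight} of the optimal path for $\tau\in(2,3)$ and general $F$ is
studied in \cite{BHK,AK}. The hopcount in the explosive case is posed as a
problem in \cite{BHK}. CLTs on other graphs are proved in \cite{BH12,DSS,DK}.
In those settings the neighborhoods grow at a definite exponential rate.

\paragraph{The effective number of vertices.}
The exploration of the CM samples vertices with probabilities $p_w$. The first
repetition takes of order $\sqrt N$ samples, as in the birthday problem with
unequal probabilities \cite{CP}. The two scales $n^{1/2}$ and
$n^{(\tau-2)/(\tau-1)}$ used in \cite{BHH10} are both of order $\sqrt N$. The
integral in \eqref{eq:lambda} accounts for the additional factor $\nu/(\nu-1)$
when the variance is finite.

\paragraph{The scope of the results.}
Some condition on $F$ near zero is needed. For $\tau\in(2,3)$ and weights
bounded away from zero, the hopcount is of order $\log\log n$ \cite{BHK}, while
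$\log N\asymp\log n$. Under its degree assumption, \cite{BHH17} allows more
weight laws than we do. For nonexponential weights we identify the
normalization through $\cG_n$ and determine its order, but we do not compute it
in closed form. We do not treat the CM conditioned to be simple.

\paragraph{Origins of the method.}
Growing one cluster first and then searching for it from the other vertex is the
strategy of \cite{BHH10}. The integral equation in Section~\ref{sec:chain} is of
Bellman--Harris type \cite{AN}. The chain of remaining weights is an additive
analogue of the chain of future maxima in invasion percolation \cite{AGHS,GH}.
We also use renewal coupling \cite{Lin} and Bernstein's method of blocks. The
main new steps are the uniform estimates in Lemma~\ref{lem:step}, and the
comparison in Proposition~\ref{prop:add}, which shows that the shape of the
first cluster does not affect the normalization.

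\section{Overview of the proof and organization of the paper}

We grow a cluster from $v$ for $K\sqrt N$ steps, with $K$ a large constant. The
cluster absorbs the vertices that a second exploration would be likely to visit
twice. As a result, the search for the cluster from $v'$ takes place on a tree.
A CLT on such trees handles the part of the optimal path outside the cluster,
and symmetry handles the other part.

This section states four propositions and deduces Theorem~\ref{thm:main} from
them. They are proved in Sections~\ref{sec:tree}--\ref{sec:overlap}.
Theorem~\ref{thm:exp} and Corollary~\ref{cor:crit} are proved in
Appendix~\ref{app}.

\subsection{Shortest-weight paths on a tree with exits}

Let $\varrho$ be a nonzero finite measure with finite support in $[0,y_*)$. Let
$q_d\ge0$, $d\ge1$, be zero for large $d$, and let $d_*\ge1$ be an integer. Put
\begin{equation}
\begin{gathered}
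u_0=\varrho([0,\infty)),\qquad x_0=\int F\,d\varrho,\qquad
S(t)=\int\bigl(F(t+a)-F(a)\bigr)\varrho(da),\\
\Phi(x)=\sum_dq_d\bigl(1-(1-x)^d\bigr).
\end{gathered}
\end{equation}
We require that $\sum_dq_d=1-(u_0-x_0)$.

\begin{construction}[Tree with exits]\label{con:tree}
The root has $d_*$ stubs. Every stub $i$ carries an independent \emph{clock}
$Y_i$ with law $F$. Independently, with probability $q_d$, it leads through an
edge of weight $Y_i$ to a new vertex with $d$ stubs. With the remaining
probability it is an \emph{exit}. An exit has an \emph{age} $a$ and a
\emph{cost} $R_i=t>0$, with joint sub-probability law $\varrho(da)f(t+a)\,dt$.
\end{construction}

Let $b_i$ be the weight of the path from the root to the vertex carrying $i$. We
say that the clock of $i$ \emph{rings} at time $b_i+Y_i$. Almost surely there is
a unique exit minimizing $b_i+R_i$. Write $\zeta$ for the minimum,
$\mathcal A$ for the age of this exit, and $\cH$ for the number of vertices on
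the path to it, the root included.

For $Q\ge2$, we call the tree \emph{$Q$-admissible} if
\begin{gather}
\Phi'(0)x_0\le Qu_0,\qquad x_0\le(1-1/Q)u_0,\qquad d_*x_0\le1,\label{eq:adm1}\\
\Phi(1/d_*)\ge1/Q,\qquad \Phi(x)\ge(1+1/Q)x\quad\text{for }0\le x\le1/Q.\label{eq:adm2}
\end{gather}
Two sequences of normalizations $(\mu,\sigma)$ and $(\mu',\sigma')$ are
\emph{equivalent} if $(\mu-\mu')/\sigma\to0$ and $\sigma'/\sigma\to1$. The next
two propositions concern an arbitrary sequence of $Q$-admissible trees $\cT$
with $u_0\to0$. Their constants depend only on $F$ and $Q$.

\begin{proposition}[CLT on the tree]\label{prop:tree}
\leavevmode
\begin{itemize}
\item[(a)] Let $\mu=\E[\cH]$. There is $\sigma$ with
$\mu\asymp\sigma^2\asymp\log(1/u_0)$ such that, for every $\xi\in\mathbb R$ and
uniformly over functions $\chi$ with $|\chi|\le1$,
\[
\E\bigl[\chi(\mathcal A)e^{\ii\xi(\cH-\mu)/\sigma}\bigr]
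=e^{-\xi^2/2}\,\E[\chi(\mathcal A)]+o(1).
\]
Another admissible choice of $d_*$ gives an equivalent normalization.
\item[(b)] The expected number of clocks that ring before $\zeta$ is at most
$C/u_0$. Moreover, $\E\sum_iS((\zeta-b_i)^+)\le1$.
\end{itemize}
\end{proposition}

Let $\cT^\theta$ be obtained from $\cT$ by turning each non-exit stub $i$,
independently with probability $\theta$, into an exit of age $0$ and cost $Y_i$.
Its parameters are $(1-\theta)\Phi$ and $\varrho+\theta\Phi(1)\delta_0$, so it
is $2Q$-admissible for small $\theta$. Let $\cE$ be the event that its optimal
exit is one of the original exits of $\cT$.

\begin{proposition}[Adding exits]\label{prop:add}
If $0<\theta=O(u_0)$, then $\cT$ and $\cT^\theta$ have equivalent
normalizations, and $\Pb(\cE)\le C(u_0/\theta+d_*x_0)$.
\end{proposition}

The \emph{reference tree} $\cR(\theta,d_*)$ has $\varrho=\theta\delta_0$ and
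$\Phi=(1-\theta)\Phi_n$. The variable $\cH$ of $\cR(N^{-1/2},1)$ is $\cG_n$.
This tree has $x_0=0$, and Condition~\ref{cond:D} gives
\begin{equation}\label{eq:super}
\Phi_n(x)\ge x+c_0x(1-x).
\end{equation}
So it is admissible for large $N$, with $Q$ depending only on $c_0$. We denote
its normalization by $(\bar\mu,\bar\sigma)$.

\subsection{The flow cluster and the path outside it}

From now on, each stub of the CM has its own independent weight with law $F$. A
path pays for an edge the weight of the stub by which it enters that edge.
Dijkstra's algorithm started at $v$ uses an edge only in the direction away from
the endpoint found first. Hence this change does not affect the law of the
optimal path from $v$ to $v'$.

\begin{construction}[Flow cluster]\label{con:cluster}
Fix $K\ge1$ and let $m=\lceil K\sqrt N\rceil$. At time $0$, the vertex $v$ is
discovered and its stubs are activated. A stub rings at its activation time plus
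its weight. If it is still unpaired, we then reveal its partner, which is
uniform among the other unpaired stubs. If the partner belongs to a new vertex,
that vertex is discovered and its other stubs are activated. Otherwise the
pairing \emph{fails}. We stop at the $m$th pairing, or earlier if no activated
stub is unpaired. Let $T$ be the time at which we stop and $A$ the set of
discovered vertices.
\end{construction}

The set $A$ consists of the vertices within weight $T$ from $v$. Exchanging $v$
with $v'$, and exchanging the two weights on every edge, preserves the law of
the model and reverses the optimal path. Applying
Construction~\ref{con:cluster} after this exchange gives the \emph{backward
cluster} $A'$ of $v'$.

The optimal path meets $A$ in an initial segment and $A'$ in a final segment.
Let $\Hin$ be its number of edges up to its last vertex in $A$, and let
$\Hout=H_n-\Hin$. If there is no path, set $\Hin=\Hout=0$.

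\begin{proposition}[The path outside the cluster]\label{prop:out}
Suppose that $N\to\infty$. For every $\eps>0$ there is $K$ with the following
properties. With probability at least $1-\eps-o(1)$, the optimal path exists and
all its vertices lie in $A\cup A'$. For every $\xi\in\mathbb R$, and uniformly
over functions $\chi$ with $|\chi|\le1$,
\begin{equation}\label{eq:out}
\Bigl|\E\bigl[\chi(\Hin)e^{\ii\xi(\Hout-\bar\mu)/\bar\sigma}\bigr]
-e^{-\xi^2/2}\,\E[\chi(\Hin)]\Bigr|\le\eps+o(1).
\end{equation}
\end{proposition}

\subsection{The overlap of the two clusters}

The part of the path that lies in both clusters is not described by either
tree, because cycles matter there. The next proposition shows that it is short.

\begin{proposition}[The overlap is tight]\label{prop:overlap}
Suppose that $N\to\infty$, and fix $K$. The number of vertices of the optimal
path that lie in $A\cap A'$ is $\Op(1)$.
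\end{proposition}

\subsection{The completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) Fix $\eps$ and take $K$ from Proposition~\ref{prop:out}. Let $H'$ be the
number of edges of the optimal path up to its first vertex in $A'$, with $H'=0$
if there is no path. By symmetry, $H'$ has the law of $\Hout$. When the path
lies in $A\cup A'$, it has exactly $\Hin-H'+1$ vertices in $A\cap A'$. Since
$\bar\sigma\to\infty$, Proposition~\ref{prop:overlap} and \eqref{eq:out} with
$\chi=1$ give
\[
\bigl|\E e^{\ii\xi(\Hin-\bar\mu)/\bar\sigma}-e^{-\xi^2/2}\bigr|\le3\eps+o(1).
\]
Now apply \eqref{eq:out} with $\chi(h)=e^{\ii\xi(h-\bar\mu)/\bar\sigma}$. The
characteristic function of $(\Hin+\Hout-2\bar\mu)/\bar\sigma$ is then within
$4\eps+o(1)$ of $e^{-\xi^2}$. As $\eps$ is arbitrary, \eqref{eq:main} holds with
$\mu_n=2\bar\mu$ and $\sigma_n^2=2\bar\sigma^2$. The statement about $\cG_n$
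follows from Proposition~\ref{prop:tree}(a).

(b) Let $w_*$ be a vertex with $p_{w_*}\ge c$, and explore from $v$ without
stopping at $m$. Until $w_*$ is found, each pairing finds it with probability at
least $c$. As all degrees are at least $2$, the exploration can only die out by
pairing its last two unpaired stubs with each other. So $w_*$ is found within $r$
pairings with probability at least $1-(1-c)^r-r/(\ell-2r)$. The same holds for
the backward exploration from $v'$.

The optimal path is no heavier than the best route through $w_*$. Each of its
vertices is therefore found no later than $w_*$ in at least one of the two
explorations. On the two events above, $H_n\le2r+1$. This proves (b). A tight
sequence of integer-valued variables has atoms of probability bounded away from
zero, so it cannot satisfy a CLT.
\end{proof}

\section{Proof of Proposition~\ref{prop:tree}}\label{sec:tree}

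\subsection{The optimal path as a Markov chain}\label{sec:chain}

The \emph{value} of a stub $i$ is the minimum of $b_j+R_j-b_i$ over the exits
$j$ among $i$ and its descendants. The value of a vertex is the least value of
its stubs. Let $G$ be the distribution function of the value of a stub.
Conditioning on the type of the stub gives
\[
G(t)=S(t)+\int_0^t\Phi(G(t-y))\,F(dy).
\]
In particular, $G$ has a density $g$. Define a distribution function $U$ on
$\mathbb R$ by
\[
U(t)=\varrho([-t,\infty))\quad(t\le0),\qquad U(t)=u_0+\Phi(G(t))\quad(t\ge0),
\]
and put $\Gamma=x_0+G$. For $t>0$ we then have
\begin{equation}\label{eq:volterra}
\Gamma(t)=\int F(t-s)\,dU(s),\qquad g(t)=\int f(t-s)\,dU(s).
\end{equation}

Let $t_0>\dots>t_k>0$ be the values of the vertices on the optimal path, so that
$\cH=k+1$. A path to an exit is optimal exactly when, at each of its vertices,
all other stubs have value larger than the remaining weight. These values are
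independent. With $\Psi(t)=d_*(1-G(t))^{d_*-1}$, the joint law of
$(t_0,\dots,t_k,\mathcal A)$ is therefore
\begin{equation}\label{eq:path}
\Psi(t_0)\,dt_0\prod_{j=1}^k\Bigl[f(t_{j-1}-t_j)\,\Phi'(G(t_j))\,dt_j\Bigr]
f(t_k+a)\,\varrho(da).
\end{equation}
Thus $t_0,\dots,t_k,-\mathcal A$ is a Markov chain with initial density $\Psi g$
and transition kernel
\begin{equation}\label{eq:kernel}
P(t,ds)=\frac{f(t-s)\,dU(s)}{g(t)},
\end{equation}
stopped on entering $(-\infty,0]$. Summing \eqref{eq:path} over $k$ for a single
stub also shows that $g$ is the increasing limit of the functions on
$(0,\infty)$ given by
\begin{equation}\label{eq:iter}
g_0=0,\qquad g_{k+1}=S'+f*(\Phi'(G)g_k).
\end{equation}

\subsection{Uniform estimates for one step}

The \emph{level} of a state $t$ is $z=-\log U(t\vee0)$. It increases along the
chain. Define $t^*$, $\eta$ and $y_0$ by
\[
G(t^*)=\frac1Q,\qquad e^{-3\eta}=1-\frac1{4Q},\qquad
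F(y_0)=e^{3\eta}\Bigl(1-\frac1{2Q}\Bigr)<1 .
\]

\begin{lemma}[One step]\label{lem:step}
There is $C_1$ with the following property. From any state $t\le t^*$ with
$U(t)\ge C_1u_0$, the increment $\Delta$ of the level satisfies
\begin{equation}\label{eq:step}
\Pb(\Delta\in dr)\ge c\,dr\quad\text{on }(\eta,3\eta),\qquad
\Pb(\Delta>r)\le Ce^{-cr}\quad(r\ge0).
\end{equation}
Moreover, $g(t)>0$ at these states.
\end{lemma}

\begin{proof}
On $(0,t^*]$, admissibility gives $\Gamma\le(1-1/(2Q))U$. We can thus define a
local time scale $\kappa(t)\in(0,y_0]$ by
\[
F(\kappa(t))=\Gamma(t)/U(t).
\]

\emph{Step 1: the time scale varies slowly.} By concavity and \eqref{eq:adm1},
$\Phi'(G)G\le\Phi(G)$ and $\Phi'(G)x_0\le Qu_0$. Hence
\begin{equation}\label{eq:logder}
\Phi'(G)\Gamma\le QU,\qquad (\log U)'\le Q(\log\Gamma)'.
\end{equation}
Let $0<s<t\le t^*$ and $h=t-s$. Split the first integral in \eqref{eq:volterra}
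at $s-h$. By \eqref{eq:W1},
\[
\Gamma(t)\le C\Gamma(s)+F(2h)U(t).
\]
By \eqref{eq:W2}, there is $\eta_0\in(0,1/2)$ such that the last term is at most
$\Gamma(t)/2$ when $h\le\eta_0\kappa(t)$. Using \eqref{eq:logder} and
\eqref{eq:W2} again, we obtain
\begin{equation}\label{eq:slow}
\Gamma(s)\asymp\Gamma(t),\quad U(s)\asymp U(t),\quad\kappa(s)\asymp\kappa(t)
\qquad\text{if } t-s\le\eta_0\kappa(t).
\end{equation}
Letting $s\downarrow0$, we see that we can choose $C_1\ge2$ so that
$U(t)\ge C_1u_0$ implies $t>\eta_0\kappa(t)$.

\emph{Step 2: an upper bound on $g$.} Put $r(t)=t\wedge\kappa(t)$, and suppose
that $g_k\le C_2\Gamma/r$ on $(0,t^*]$. Let $\delta\le\eta_0$. In the integral
defining $g_{k+1}(t)$, the points $s<t-\delta r(t)$, together with $S'$,
contribute at most $C\Gamma(t)/(\delta r(t))$. This follows from \eqref{eq:W1}
and $g_k\le g$. By \eqref{eq:logder} and \eqref{eq:slow}, the other points
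contribute at most
\[
F(\delta\kappa(t))\,\frac{CC_2U(t)}{r(t)}\le C\delta^cC_2\frac{\Gamma(t)}{r(t)}.
\]
Choose $\delta$ so that $C\delta^c\le1/2$, and then choose $C_2$ large.
Induction in \eqref{eq:iter} gives $g\le C_2\Gamma/r$.

Now fix $t$ as in the lemma and write $\kappa=\kappa(t)$, so that
$r(t)\asymp\kappa$. By the bound just proved, \eqref{eq:logder} and
\eqref{eq:slow}, there is a constant $\eta_1>0$ such that
\begin{equation}\label{eq:gup}
g(t)\le CU(t)F(\kappa)/\kappa,\qquad U(t-\eta_1\kappa)\ge e^{-\eta}U(t).
\end{equation}

\emph{Step 3: the lower bound in \eqref{eq:step}.} Define $\kappa'$ by
$F(\kappa')=e^{3\eta}F(\kappa)$. Then $\kappa'\le y_0$ and $\kappa'\le C\kappa$.
Since $\Gamma(t)\ge F(\kappa')U(t-\kappa')$, we have
$U(t-\kappa')\le e^{-3\eta}U(t)$. So every $s$ with
$e^{-3\eta}<U(s)/U(t)<e^{-\eta}$ is positive and satisfies
$\eta_1\kappa\le t-s\le\kappa'$. For such $s$, \eqref{eq:W1} and \eqref{eq:W2}
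give $f(t-s)\ge cF(\kappa)/\kappa$.

By \eqref{eq:gup}, the kernel \eqref{eq:kernel} is at least $c\,dU(s)/U(t)$ on
this set. As $U$ is continuous on $[0,\infty)$, this is the first claim in
\eqref{eq:step}. Integrating $f(t-s)$ over the same set gives
\begin{equation}\label{eq:glow}
g(t)\ge cU(t)F(\kappa)/\kappa=c\,\Gamma(t)/\kappa.
\end{equation}

\emph{Step 4: the tail.} For $a\ge1$ and $y\ge\eta_1\kappa$,
\[
f(y)\le\frac C\kappa\Bigl(a^CF(\kappa)+\frac{F(y)}a\Bigr).
\]
Indeed, by \eqref{eq:W1}, the first term suffices if $y\le a\kappa$ or
$a\kappa>1$, and the second suffices otherwise. For $\delta<e^{-\eta}$, the set
$\{s:U(s\vee0)\le\delta U(t)\}$ has $dU$-mass at most $\delta U(t)$, and it lies
to the left of $t-\eta_1\kappa$. By \eqref{eq:volterra} and \eqref{eq:glow}, the
chain jumps into it with probability at most $C(a^C\delta+1/a)$. Taking
$a=\delta^{-1/(C+1)}$ proves the second claim.
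\end{proof}

We call the states in Lemma~\ref{lem:step} \emph{bulk states}. They are
determined by their levels. These fill an interval $[z_-,z_+]$ with $z_-=O(1)$
and length $L=\log(1/u_0)+O(1)$. Each step from the bulk gains at least $\eta$
with probability at least $c$. So the number $X(I)$ of visits to an interval
$I\subset[z_-,z_+]$ satisfies, from any starting state,
\begin{equation}\label{eq:visits}
\Pb\bigl(X(I)>C(1+|I|)+r\bigr)\le Ce^{-cr}.
\end{equation}
Let $X=X([z_-,z_+])$.

\subsection{The two ends of the path}

Let $\zeta_i$ be the optimal value after stub $i$ and its descendants have been
deleted. For $t\ge0$, define
\[
\omega(t)=\E\,\#\{i:b_i+t<\zeta_i\},\qquad \psi(t)=\int\omega(t+y)\,F(dy).
\]
Both functions are nonincreasing. The argument for \eqref{eq:path} gives
\begin{equation}\label{eq:dual}
\omega=\Psi+\Phi'(G)\psi,\qquad \int\omega\,dS=1 .
\end{equation}
It also shows that the expected number of positive states in $dt$ is
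$\omega(t)g(t)\,dt$. The states other than $t_0$ contribute $\psi(t)\,dU(t)$ to
this.

\begin{lemma}[Outside the bulk]\label{lem:ends}
We have $\psi(0)\le C/u_0$ and $\E[\cH-X]\le C$. The level of the first state
that is at most $t^*$ exceeds $r$ with probability at most $Ce^{-r}$.
\end{lemma}

\begin{proof}
Define $\kappa_1\le y_0$ by $F(\kappa_1)=e^{3\eta}x_0/u_0$. For $t\ge\kappa_1$,
\[
S(t)\ge u_0F(t)-x_0\ge u_0F(t)/(4Q).
\]
The function $\omega(\cdot\vee\kappa_1)\le\omega$ is a mixture of indicators of
intervals $[0,t]$ with $\kappa_1\le t\le\infty$. So \eqref{eq:dual} gives
$\int\omega(y\vee\kappa_1)F(dy)\le4Q/u_0$. For $0\le t\le\kappa_1$ it follows
that
\[
\psi(t)\le\frac{4Q}{u_0}+d_*F(\kappa_1)
+\Phi'(0)\int_0^{\kappa_1-t}\psi(t+y)\,F(dy).
\]
The same inequality holds when $\omega$ counts only stubs in finitely many
generations, and then $\psi$ is bounded. We may therefore iterate it. By
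\eqref{eq:adm1}, $d_*F(\kappa_1)\le2/u_0$ and $\Phi'(0)F(\kappa_1)\le2Q$. Hence
\eqref{eq:W3} gives $\psi(0)\le C/u_0$.

The expected number of positive states with $U<C_1u_0$ is thus at most
$1+C_1u_0\psi(0)\le C$. Next, \eqref{eq:visits} bounds the expected number of
states with $U(t^*)/2\le U\le U(t^*)$. This number is at least
$\psi(t^*)U(t^*)/2$, so $\psi(t^*)\le C$. By monotonicity, the expected number
of states above $t^*$ is at most $1+\psi(t^*)$. This proves the second claim.

Since $G(t^*)=1/Q$, both $\Psi(t^*)$ and $\Phi'(G(t^*))$ are at most $Q$. So
$\omega(t^*)\le C$. The probability of a jump from above $t^*$ into
$E=\{s:U(s\vee0)\le\delta\}$ is at most
\[
\int_E\int_{t^*}^\infty\omega(t)f(t-s)\,dt\,dU(s)\le\omega(t^*)\,\delta .
\]
Finally, $G(t_0)$ is the minimum of $d_*$ independent uniform variables, and
$\Phi(x)\ge(d_*x\wedge1)/Q$ by \eqref{eq:adm2} and concavity. So
$\Pb(t_0\in E)\le Q\delta$.
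\end{proof}

Part (b) of Proposition~\ref{prop:tree} follows. Indeed, $\zeta\le\zeta_i$, so
the two expectations there are at most $\psi(0)$ and $\int\omega\,dS$.

\subsection{The central limit theorem}

By \eqref{eq:step} and \eqref{eq:visits}, the overshoot of the chain over any
bulk level has exponential tails, uniformly over lower starting levels in the
bulk. By Lemma~\ref{lem:ends}, the same holds when the chain starts from its
initial law.

\begin{lemma}[Coupling and variance]\label{lem:var}
Two chains started at bulk levels $z\le z'$ can be coupled so that, for
$0\le r\le z_+-z'$, they visit the same states from level $z'+r$ onwards with
probability at least $1-Ce^{-cr}$. Moreover, $\E X\asymp\Var X\asymp L$.
\end{lemma}

\begin{proof}
For the construction of the coupling, continue the levels beyond $z_+$ with
increments uniform on $(\eta,3\eta)$. Run the lower chain until it passes the
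other. With probability at least $1/2$, the two are then within a fixed distance
$C$. By \eqref{eq:step}, for a large fixed $j$, their $j$-step laws then both
have density at least $c$ on a common interval of length $1$. Run both for $j$
steps, coupled so that they meet with probability at least $c$. Repeat until
they meet, and then let them move together. The number of attempts has geometric
tails. In each attempt the larger level grows by an amount with uniformly
exponential conditional tails. This proves the first claim.

The bound $\E X\le CL$ follows from \eqref{eq:visits}. The bound $\E X\ge cL$
holds because the entry level and the increments have bounded means.

Let $M(z)$ be the expected number of bulk states visited from level $z$, with
$M=0$ beyond $z_+$. The coupling and \eqref{eq:visits} give
$|M(z)-M(z')|\le C(1+|z-z'|)$. Let $z_0,z_1,\dots$ be the levels from the first
state at most $t^*$ onwards. Then
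\[
X-M(z_0)=\sum_{j<X}\bigl(1+M(z_{j+1})-M(z_j)\bigr)
\]
is a sum of martingale differences. Their conditional variances $V(z_j)$ are
bounded, and so is $\Var M(z_0)$. Hence $\Var X\le CL$.

Set $V=0$ beyond $z_+$, and start the chain at $z\le z_+-3\eta$. The levels after
one step and after two steps both have density at least $c$ on
$I=z+(5\eta/2,3\eta)$. Adding the second moments of the martingale after one and
two steps gives
\[
2V(z)+\E_z V(z_1)\ge c\int_I\Bigl[\bigl(1+M(y)-M(z)\bigr)^2
+\bigl(2+M(y)-M(z)\bigr)^2\Bigr]dy\ge c .
\]
Summing along the chain yields $3\Var X\ge c(\E X-C)$.
\end{proof}

Put $\mu=\E[\cH]$ and $\sigma^2=\Var X$. We prove a CLT that is stable under
killing of the chain.

\begin{lemma}[CLT with killing]\label{lem:kill}
Let $\beta_0,\beta$ be measurable functions with values in $[0,1]$. Let
$\Pi=\beta_0(t_0)\prod_{j\ge1}\beta(t_j)$, where the product includes the final
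state $-\mathcal A$. For each $\xi$, uniformly in $\beta_0$ and $\beta$,
\[
\E\bigl[\Pi\,e^{\ii\xi(\cH-\mu)/\sigma}\bigr]=e^{-\xi^2/2}\,\E[\Pi]+o(1).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:ends}, we may replace $\cH-\mu$ by $X-\E X$. Kill each state
independently, with survival probability given by its factor in $\Pi$. Then
$\Pi$ is the conditional probability that no state is killed. For an integer
$0\le i\le L^{0.3}-1$, consider the \emph{gaps}
\[
z_-+jL^{0.4}+L^{0.1}[i,i+1),\qquad 1\le j\le L^{0.6}-1 .
\]
Different $i$ give disjoint sets. Choose $i$ so that the first killed state lies
in a gap with probability $O(L^{-0.3})$. Omitting the states in the gaps then
changes $\Pi$ by $o(1)$ in mean.

The gaps separate the other states into \emph{blocks}. The first and last blocks
include the states outside the bulk. Apart from an event of probability
$C\exp(-cL^{0.1})$, the chain starts in the first block and visits the first
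half of every gap. By Lemma~\ref{lem:var} and the Markov property, the joint law
of the sequences of states in the blocks is within total variation distance
$O(L^{-10})$ of the product of its marginals. The same holds for the gaps.

By \eqref{eq:visits}, the total number of states in the gaps therefore has
variance $O(L^{0.6}L^{0.2})=o(\sigma^2)$. After centering, it can be omitted.
Let $X_j$ be the number of bulk states in block $j$, truncated at $CL^{0.4}$,
then centered and divided by $\sigma$. By \eqref{eq:visits}, the truncation has a
negligible effect. Thus $|X_j|\le CL^{-0.1}$ and $\sum_j\Var X_j\to1$. With
$\phi_j=\E e^{\ii\xi X_j}$, Lindeberg's theorem gives
$\prod_j\phi_j\to e^{-\xi^2/2}$.

Let $\Pi_j$ be the part of $\Pi$ from block $j$, and let $\gamma_j=1-\E\Pi_j$.
Then
\[
\E[\Pi_je^{\ii\xi X_j}]=\phi_j-\E[(1-\Pi_j)e^{\ii\xi X_j}]
=\phi_j\bigl(1-\gamma_j(1+\eps_j)\bigr),\qquad|\eps_j|=O(L^{-0.1}).
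\]
The last factor has modulus at most $1$ for large $L$. By telescoping,
\[
\Bigl|\prod_j\bigl(1-\gamma_j(1+\eps_j)\bigr)-\prod_j(1-\gamma_j)\Bigr|
\le\max_j|\eps_j|\sum_j\gamma_j\prod_{j'<j}(1-\gamma_{j'})\le\max_j|\eps_j| .
\]
Since $\prod_j(1-\gamma_j)=\E\Pi+o(1)$, the lemma follows.
\end{proof}

Killing only at the final state gives the formula in
Proposition~\ref{prop:tree}(a) for $0\le\chi\le1$. The general case follows by
linearity. Changing $d_*$ changes only the initial law of the chain. By
Lemmas~\ref{lem:ends} and~\ref{lem:var}, the two values of $\cH$ can then be
coupled to differ by $\Op(1)$, so the normalizations are equivalent. \qed

\section{Proof of Proposition~\ref{prop:add}}

We mark the quantities of $\cT^\theta$ by a superscript $\theta$. Turning a stub
into an exit lowers its value, so $G^\theta\ge G$. Compare \eqref{eq:path} for
the two trees. On $\cE$, the law of the chain of $\cT^\theta$ has density
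\[
\Pi=\frac{\Psi^\theta(t_0)}{\Psi(t_0)}
\prod_{j=1}^k\frac{(1-\theta)\Phi'(G^\theta(t_j))}{\Phi'(G(t_j))}
\]
with respect to the law of the chain of $\cT$. Every factor lies in $[0,1]$,
because $\Phi$ is concave and $G^\theta\ge G$.

The event $\cE$ occurs if no stub whose clock rings before $\zeta$ is converted.
By Jensen's inequality and Proposition~\ref{prop:tree}(b),
\[
\Pb(\cE)\ge(1-\theta)^{C/u_0},
\]
which is bounded away from zero. Lemma~\ref{lem:kill} for $\cT$ therefore shows
that, conditionally on $\cE$, the variable $\cH^\theta$ is asymptotically normal
with normalization $(\mu,\sigma)$.

On the other hand, the probability of $\cE$ given the chain of $\cT^\theta$ is a
function of its final state. By Proposition~\ref{prop:tree}(a) for $\cT^\theta$,
the same conditional law is asymptotically normal with normalization
$(\mu^\theta,\sigma^\theta)$. By convergence of types, the two normalizations
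are equivalent.

For the upper bound on $\Pb(\cE)$, \eqref{eq:W1} gives
$S(t)\le C(u_0F(t)+x_0)$. Since $\omega^\theta$ is nonincreasing,
\[
\Pb(\cE)=\int\omega^\theta\,dS
\le C\bigl(u_0\psi^\theta(0)+x_0\omega^\theta(0)\bigr).
\]
By \eqref{eq:dual} and \eqref{eq:adm1},
$x_0\omega^\theta(0)\le d_*x_0+Qu_0\psi^\theta(0)$. By Lemma~\ref{lem:ends},
$\psi^\theta(0)\le C/\theta$. The claim follows. \qed

\section{Proof of Proposition~\ref{prop:out}}

\subsection{The tree defined by the cluster}

Let $J$ be the set of unpaired stubs of $A$ at time $T$.

\begin{lemma}[Basic properties of the cluster]\label{lem:basic}
Fix $K$. For large $n$, $\E p(A)\le1/n+2m/N$. The number of failed pairings is
$\Op(1)$. W.h.p., all $m$ pairings take place, $v'\notin A$ and
$|J|\ge c_0m/5$. Also w.h.p., for every $r\in[N^{1/4},m]$, the first $r$
pairings discover at least $c_0r/4$ vertices of degree at least $3$.
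\end{lemma}

\begin{proof}
Since $m=o(\ell)$, a given pairing discovers $w$ with probability at most
$2p_w$. So the expected mass after $r$ pairings is at most $1/n+2r/N$. The
expected number of failures among them is at most $2r/n+2r^2/N$. In particular,
w.h.p.\ none of the first $N^{1/4}$ pairings fails.

While the mass is below $c_0/2$, each pairing discovers a vertex of degree at
least $3$ with probability at least $c_0/2$. The law of large numbers gives the
last assertion for as long as the exploration runs. The number of unpaired
activated stubs equals $2+\sum(d_w-2)$ minus twice the number of failures, where
the sum is over the discovered vertices. So w.h.p.\ the exploration survives and
$|J|\ge c_0m/5$. Finally, $\Pb(v'\in A)\le(m+1)/n\to0$.
\end{proof}

Condition on $v'$ and on the history of Construction~\ref{con:cluster}. The
remaining $\ell'=\ell-2m$ stubs are matched uniformly. For $j\in J$, let $a_j$
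be the time from its activation to $T$. The \emph{residual weight} of $j$ is its
weight minus $a_j$, and has density $f(t+a_j)/(1-F(a_j))$. The weights of the
stubs outside $A$ have law $F$. All these weights are independent of each other
and of the matching.

Let $\cT$ be the tree in which the root has $d_{v'}$ stubs, and every stub
chooses its partner independently and uniformly among the $\ell'$ remaining
stubs. A partner $j\in J$ makes it an exit of age $a_j$, whose cost is a fresh
copy of the residual weight of $j$. A partner at $w\notin A$ gives a new vertex
with $d_w-1$ stubs. This is Construction~\ref{con:tree} with
\begin{equation}\label{eq:data}
\varrho=\frac1{\ell'}\sum_{j\in J}\frac{\delta_{a_j}}{1-F(a_j)},\qquad
\Phi(x)=\sum_{w\notin A}\frac{d_w}{\ell'}\bigl(1-(1-x)^{d_w-1}\bigr),\qquad
d_*=d_{v'} .
\end{equation}

\begin{lemma}[Admissibility]\label{lem:adm}
For every $\eps>0$ there is $Q$ such that the following holds for every
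sufficiently large fixed $K$. With probability at least $1-\eps-o(1)$, the tree
$\cT$ is $Q$-admissible and
\begin{equation}\label{eq:good}
\begin{gathered}
Q^{-1}\le u_0\sqrt N\le QK,\qquad p(A)\le Qu_0,\qquad
\sum_{w\notin A}p_w^2\le \frac{Qu_0}m,\\
p_{v'}\le N^{-3/4},\qquad d_*x_0\le N^{-1/5}.
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Here constants may depend on $\eps$ but not on $K$. We discard a fixed number of
events, each of probability at most $\eps/10$. Let
$\varphi=\sum_wp_w(mp_w\wedge1)$. Since $p_w\le N^{-1/2}$, we have
$\varphi\ge N^{-1/2}$ and $m\varphi\ge K$.

Generate each partner in Construction~\ref{con:cluster} by proposing one of all
$\ell$ stubs uniformly, and resampling if it is unavailable. An unavailable stub
belongs to a discovered vertex. Thus, when all $m$ pairings take place, $A$
contains the set $A_0$ of vertices of $m$ independent proposals. The events
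$\{w\in A_0\}$ are negatively correlated, so
\[
\E p(A_0)\ge\frac\varphi2,\qquad
\Var p(A_0)\le\E\sum_{w\notin A_0}p_w^2\le\sum_wp_w^2e^{-mp_w}\le\frac\varphi m .
\]
For large $K$, the inequalities of Chebyshev and Markov, with
Lemma~\ref{lem:basic}, allow us to assume
\[
\varphi/4\le p(A)\le CKN^{-1/2},\qquad\sum_{w\notin A}p_w^2\le C\varphi/m .
\]

For a stub with weight $Y$, the process $\mathbf 1\{Y>a\}/(1-F(a))$ is a
nonnegative supermartingale in its age $a$, starting from $1$. Stop it at time
$T$ and subtract $\mathbf 1\{Y>a\}$. It follows that the expected contribution
of this stub to $\ell'x_0=\sum_{j\in J}F(a_j)/(1-F(a_j))$ is at most the
probability that it has rung by time $T$. At most $2m$ stubs have rung. So
$\E x_0\le2m/\ell'$, and we may assume $x_0\le Cm/\ell$.

We have $u_0-x_0=|J|/\ell'$ and $\ell p(A)=|J|+2m$. By Lemma~\ref{lem:basic},
$u_0\asymp p(A)$ and $x_0\le(1-c)u_0$. This gives the first line of
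\eqref{eq:good}. The second holds w.h.p., because $\E p_{v'}=1/n\le1/N$. Since
$\Phi'(0)\le2\ell\sum_{w\notin A}p_w^2$, we obtain \eqref{eq:adm1}.

The second condition in \eqref{eq:adm2} follows as in \eqref{eq:super}, because
$p(A)\to0$. For the first, size-biasing increases the degree stochastically, so
\[
2\Phi(1/d_{v'})\ge p(\{w:d_w\ge d_{v'}\})-p(A)
\ge n^{-1}\#\{w:d_w\ge d_{v'}\}-p(A).
\]
The proportion on the right is at least $\eps/10$ with probability at least
$1-\eps/10$.
\end{proof}

For the rest of this section, fix any sequence of histories and vertices
$v'\notin A$ satisfying the conclusions of Lemma~\ref{lem:adm}. Since the
sequence is arbitrary, the estimates below are uniform over such choices.

\subsection{A comparison of the graph and the tree}

The optimal path leaves $A$ through a stub of $J$ and does not return. Its
weight minus $T$ equals the residual weight of this stub plus the weight of the
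rest of the path.

\begin{lemma}[Coupling]\label{lem:couple}
If $K$ is large in terms of $\eps$ and $Q$, then the graph can be coupled with
$\cT$ so that the following holds with probability at least $1-2\eps-o(1)$. The
optimal path exists and lies in $A\cup A'$, it leaves $A$ through a stub of age
$\mathcal A$, and $\Hout=\cH$.
\end{lemma}

\begin{proof}
In the graph, give each stub $i$ outside $A$ an independent clock $Y_i$ with law
$F$. If its partner is outside $A$, use $Y_i$ as the weight of that partner. If
its partner is $j\in J$, call $i$ an exit, with cost the residual weight of $j$.
This does not change the law of the weighted graph.

Explore the graph from $v'$, and the tree from its root, by the same rule. A stub
$i$ of a vertex found at time $b_i$ is \emph{resolved} at time $b_i+Y_i$, or at
time $b_i+R_i$ if it is an exit and this time is earlier. On resolution we record
the time, the partner and, for an exit, the cost. We stop at the first time
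$\zeta$ of the form $b_i+R_i$. Let $I$ be the set of stubs that are then
unresolved, and put $\Lambda=\sum_{i\in I}S(\zeta-b_i)$.

Let $k_0=\lceil C/(\eps u_0)\rceil$, with $C$ from
Proposition~\ref{prop:tree}(b). Call a record \emph{good} if
\begin{itemize}
\item[(i)] at most $k_0$ clocks ring, at most $\ell N^{-1/4}$ stubs are created,
and $\Lambda\le N^{1/8}$;
\item[(ii)] the recorded partners outside $J$ lie at distinct vertices other
than $v'$;
\item[(iii)] the recorded partners in $J$ are distinct.
\end{itemize}

\emph{Most records of the tree are good.} Continue the exploration of the tree
beyond $\zeta$, ignoring costs. The partners of successive ringing stubs are then
independent and uniform. The root and the first $k_0$ rings create on average at
most $d_{v'}+k_0\Phi'(0)=O(\ell N^{-1/2})$ stubs. By
Proposition~\ref{prop:tree}(b), (i) fails with probability at most $\eps+o(1)$.
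By \eqref{eq:good}, the probability that (ii) fails within $k_0$ rings is at most
\[
C\Bigl(k_0^2\sum_{w\notin A}p_w^2+k_0p_{v'}\Bigr)\le\frac{C}{\eps^2K}+o(1),
\]
where $C$ does not depend on $K$. For large $K$ this is at most $\eps+o(1)$.

Among the first $k_0$ ringing stubs there are $\Op(1)$ exits. Among the first
$\ell N^{-1/4}$ stubs created there are $\Op(|J|N^{-1/4})$ exits. Given which
stubs are exits, their partners are independent and uniform on $J$. So w.h.p.\ no
exit of the first kind shares its partner with another exit of the second kind.
Every recorded exit except possibly the last is resolved by its clock, so this
gives (iii).

\emph{A good record is almost as likely in the graph.} Fix a good record with
$k$ resolved stubs. The factors in its density that come from clocks and from
recorded costs are the same in both models. The recorded pairings have
probability $(\ell')^{-k}$ in the tree, and at least this probability in the
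graph. The remaining requirement is that no $i\in I$ is an exit of cost at most
$\zeta-b_i$. In the tree it has probability
\[
\prod_{i\in I}\bigl(1-S(\zeta-b_i)\bigr)\le e^{-\Lambda}.
\]
For $j\in J$, let $s_j$ be the sum over $i\in I$ of the probability that the
residual weight of $j$ is at most $\zeta-b_i$. Then $s_j\le\ell N^{-1/4}$ and
$\sum_js_j=\ell'\Lambda$. In the graph, reveal the partners and weights of the
unrecorded stubs of $J$ one at a time. The requirement has probability at least
\[
\prod_{j\in J}\Bigl(1-\frac{s_j}{\ell'-2k-2|J|}\Bigr)
\ge\exp\bigl\{-\Lambda\bigl(1+O(N^{-1/4})\bigr)\bigr\}.
\]
So the ratio of the two densities is at least $1-O(N^{-1/8})$. The records can
therefore be coupled to be equal and good with probability at least
$1-2\eps-o(1)$.

In the graph, the exploration is Dijkstra's algorithm, so the record identifies
the optimal path outside $A$. The weight of a stub of $J$ is at least its
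residual weight. Hence the backward exploration defining $A'$ does not enter $A$
before time $\zeta$, and it makes at most $k_0$ pairings before that time. For
large $K$ we have $k_0<m$. So the vertices of the path outside $A$ lie in $A'$.
\end{proof}

\subsection{Identification of the normalization}

\begin{lemma}[The cluster does not affect the normalization]\label{lem:norm}
The normalization $(\mu,\sigma)$ of $\cT$ is equivalent to
$(\bar\mu,\bar\sigma)$.
\end{lemma}

\begin{proof}
Fix $\Theta>1$ and let $\theta=\Theta N^{-1/2}$. By Proposition~\ref{prop:add},
the normalization of $\cT^\theta$ is equivalent to $(\mu,\sigma)$. The tree
$\cR(\theta,d_*)$ arises from $\cR(N^{-1/2},d_*)$ by adding exits. By
Propositions~\ref{prop:add} and~\ref{prop:tree}(a), its normalization is
equivalent to $(\bar\mu,\bar\sigma)$.

Explore $\cT^\theta$ and $\cR(\theta,d_*)$ with the same clocks. By
\eqref{eq:data}, the types of a stub in the two trees can be coupled to agree
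with probability at least $1-p(A)$. Here an original exit of $\cT$ counts as a
disagreement. In $\cR(\theta,d_*)$, the expected number of rings up to and
including the first exit is $1/\theta$. If the types agree at all these rings
and $\cE$ does not occur, then the two values of $\cH$ are equal. By
Proposition~\ref{prop:add} and \eqref{eq:good}, they differ with probability at
most
\[
p(A)/\theta+C(u_0/\theta+d_*x_0)\le CK/\Theta+o(1).
\]
So the normal distribution functions with parameters $(\mu,\sigma)$ and
$(\bar\mu,\bar\sigma)$ are uniformly within $CK/\Theta+o(1)$ of each other. Let
$\Theta\to\infty$.
\end{proof}

Distinct vertices of $A$ have distinct discovery times. Given the history, $\Hin$
is therefore a function of the age of the stub through which the path leaves
$A$. Apply Proposition~\ref{prop:tree}(a) to $\cT$, use Lemmas~\ref{lem:couple}
and~\ref{lem:norm}, and average over the history using Lemma~\ref{lem:adm}. This
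proves Proposition~\ref{prop:out} with a fixed multiple of $\eps$ in place of
$\eps$, which suffices. \qed

\section{Proof of Proposition~\ref{prop:overlap}}\label{sec:overlap}

Put $\nu_n=\ell/N=\sum_wp_wd_w\ge2$, and define $\kappa_0$ by
$\nu_nF(\kappa_0)=1$. We show that the overlap has weight $\Op(\kappa_0)$, and
then count paths of such small weight.

Fix $\delta\in(0,1)$. Let $T_\delta$ be the first time at which the discovered
mass in Construction~\ref{con:cluster} exceeds $\delta N^{-1/2}$, with
$T_\delta=\infty$ if this does not happen. Let $B\subset A$ be the set of
vertices discovered strictly before $T_\delta$. Define $B'\subset A'$ in the
same way.

\begin{lemma}[Small clusters are disjoint]\label{lem:disjoint}
$\Pb(B\cap B'\ne\varnothing)\le4K\delta+o(1)$.
\end{lemma}

\begin{proof}
Call $w$ \emph{heavy} if $p_w>\delta N^{-1/2}$. Condition on the forward
exploration up to time $T_\delta\wedge T$. Let $B_0$ be the discovered set, with
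its last vertex removed if that vertex is heavy. Then $B\subset B_0$ and
$p(B_0)\le2\delta N^{-1/2}$. W.h.p.\ $v'$ has not been discovered.

The set $B'$ contains no heavy vertex. So if it meets $B$, then one of the first
$m$ backward pairings is with an unpaired stub of $B_0$, and no heavy vertex has
been found before this pairing. The weights of the unpaired stubs of $B_0$ are
conditioned to exceed their ages. Lowering them can only bring the first such
pairing forward. We may thus replace them by unconditioned weights. Each
backward partner is then uniform among the other unpaired stubs, so the
probability is at most $m\ell p(B_0)/(\ell-4m)$.
\end{proof}

\begin{lemma}[The last stage is short]\label{lem:short}
There is $C=C(K,\delta)$ such that $T\le T_\delta+C\kappa_0$ w.h.p.
\end{lemma}

\begin{proof}
We may assume $T_\delta\le T$. Let $s(t)$ be the number of stubs activated by
time $t$. Then $s(T_\delta)\ge\delta\nu_n\sqrt N/2$. Listed in order of
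activation, the weights of the stubs form an i.i.d.\ sequence.

Suppose first that $\nu_n\ge20K/\delta$. Choose $y$ with
$F(y)=10K/(\delta\nu_n)$. By \eqref{eq:W2}, $y\le C\kappa_0$. W.h.p., more than
$2m$ of the first $\delta\nu_n\sqrt N/2$ weights are at most $y$. At most $2m$
stubs ring by time $T$, so $T\le T_\delta+y$.

Otherwise $\kappa_0\ge c$. Choose $y$ with $F(y)>0.9$ and
$(1+c_0/4)F(y)>1+c_0/8$. Uniformly for $T_\delta\le t\le T-y$, at least
$(F(y)-o_{\Pb}(1))s(t)$ stubs have rung by time $t+y$. So w.h.p.\ $s(t)\le3m$ for
these $t$. By Lemma~\ref{lem:basic}, all but $\Op(1)$ rings discover a vertex,
and w.h.p.
\[
s(t+y)\ge(1+c_0/8)\,s(t)\qquad(T_\delta\le t\le T-y).
\]
Since $s(T_\delta)\ge\delta\sqrt N$, this can be iterated only a bounded number
of times.
\end{proof}

Suppose that $B\cap B'=\varnothing$, and that the bound of Lemma~\ref{lem:short}
holds for both clusters. Every vertex of $A\cap A'$ lies in $A\setminus B$ or in
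$A'\setminus B'$. So the overlap is covered by two subpaths, each of weight at
most $C\kappa_0$. If it has more than $2k+6$ vertices, then it contains a path
$\pi$ with $k$ edges and weight at most $C\kappa_0$ that avoids $v$ and $v'$. We
bound the probability of this for fixed $k\ge1$, on the event
$p(A),p(A')\le1/8$. This event holds w.h.p.

A possible path $\pi$ from $w$ to $w'$ is specified by its stubs, in at most
$d_wd_{w'}(\ell\nu_n)^{k-1}$ ways. For large $n$, it is present with the required
weight with probability at most $2\ell^{-k}F^{*k}(C\kappa_0)$. Condition on
this. The forward exploration must find $w$ within $m$ pairings, and before any
other vertex of $\pi$. This has probability at most $2mp_w$.

Condition also on the forward exploration up to the discovery of $w$. Since
$\pi$ is part of the optimal path, the backward exploration must find $w'$ within
$m$ pairings, without first meeting a forward-discovered vertex or another vertex
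of $\pi$. At each of these pairings, consider the stubs that are outside $\pi$
and belong to vertices discovered by neither exploration. They are exchangeable,
and there are at least $\ell/2$ of them. So the conditional probability is at
most $2mp_{w'}$.

Summing over $w,w'$ and using \eqref{eq:W3} gives the bound
\[
\frac{8m^2}{\ell}\Bigl(\sum_wp_wd_w\Bigr)^2\nu_n^{k-1}F^{*k}(C\kappa_0)
=\frac{8m^2}{N}\,\nu_n^kF^{*k}(C\kappa_0)\le C(K,\delta)\,2^{-k}.
\]
Let $n\to\infty$, then $k\to\infty$, and finally $\delta\downarrow0$, using
Lemma~\ref{lem:disjoint}. \qed

\appendix
\section{Exponential weights and the critical exponents}\label{app}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
We may take $f(y)=e^{-y}$. Let $\theta=N^{-1/2}$, and consider the chain of
$\cR(\theta,1)$. By \eqref{eq:volterra},
\[
g=U-G=\theta+(1-\theta)\Phi_n(G)-G,\qquad
\Xi(t):=e^tg(t)=\int_{[0,t]}e^s\,dU(s).
\]
By \eqref{eq:kernel}, the state after $t$ is at most $s$ with probability
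$\Xi(s)/\Xi(t)$, for $0\le s\le t$. Given $t_0$, the later positive states thus
form a Poisson process on $(0,t_0)$ with intensity $d\log\Xi$. Hence $\cG_n-1$
is conditionally Poisson with mean
\[
\log\frac{\Xi(t_0)}{\theta}=\frac12\log N+\log g(t_0)
+\int_0^{G(t_0)}\frac{dx}{\theta+(1-\theta)\Phi_n(x)-x}.
\]
The variable $G(t_0)$ is uniform on $(0,1)$. By \eqref{eq:super}, the denominator
lies between $c_0x(1-x)$ and $1$. So $\log g(t_0)=\Op(1)$, and replacing the
upper limit by $1/2$ changes the integral by $\Op(1)$.

On $[0,1/2]$, \eqref{eq:super} also gives
\begin{equation}\label{eq:compare}
\Phi_n(x)-x\asymp\Phi_n(x)\asymp\sum_wp_w(d_wx\wedge1).
\end{equation}
Dropping the factor $1-\theta$ therefore changes the integral by
$O(\theta\log N)$. The conditional mean is thus $\lambda_n/2+\Op(1)$. The result
follows from the CLT for Poisson variables and Theorem~\ref{thm:main}(a).
\end{proof}

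\begin{proof}[Proof of Corollary~\ref{cor:crit}]
Condition~\ref{cond:D} holds w.h.p., and the estimates below show that
$N\to\infty$ in probability. We apply Theorem~\ref{thm:exp} conditionally on the
degrees. Let $I_n$ be the integral in \eqref{eq:lambda}. The range
$x\le N^{-1/2}$ contributes at most $1$ to it.

(a) Here $\ell/n\to\E[D]$ and $\sum_wd_w^2=n^{1+o_{\Pb}(1)}$, so
$\log N/\log n\to1$. The function $\Phi_n(x)/x$ is nonincreasing. It is bounded
by $\Phi_n'(0)$, which tends to $\nu$. For fixed $x$ it has a limit, and this
limit tends to $\nu$ as $x\downarrow0$. Hence $2I_n/\log N\to1/(\nu-1)$ in
probability.

In (b) and (c), the empirical tail of the degrees is w.h.p.\ uniformly within
$n^{-0.45}$ of $\Pb(D>y)$, by the Dvoretzky--Kiefer--Wolfowitz inequality. So
the two tails are comparable for $y\le n^{1/5}$.

(b) Truncating the degrees at $n$ and using Markov's inequality gives
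$\sum_wd_w^2=\Op(n\log n)$. So $\log N=\log n+\Op(\log\log n)$. For
$2\le y\le n^{1/5}$ we have $\sum_w(d_w\wedge y)^2\ge cn\log y$. By
\eqref{eq:compare},
\[
\Phi_n(x)-x\ge cx\log(x^{-1}\wedge n^{1/5})\qquad(0<x\le1/2).
\]
Thus $I_n=\Op(\log\log n)$, and $\lambda_n=\log n+\Op(\log\log n)$.

(c) Let $b=n(\log n)^{-\beta}$. The largest degree is of order $b$ in
probability. Truncate the degrees at a large multiple of $b$ and compute the
first two moments. This shows that $\sum_wd_w^2$ is of order $b^2$ and that
$\ell$ is of order $n\E[D\wedge b]$, in probability. The last expectation is of
order $(\log n)^{1-\beta}$, $\log\log n$ or $1$, according as $\beta<1$,
$\beta=1$ or $\beta>1$. Therefore
\[
\log N=2(\beta\vee1)\log\log n+\Op(\log\log\log n).
\]
For $2\le y\le n^{1/5}$, the degrees that are at least $y$ sum to at least
$cny^{-1/4}$, and the others sum to at most $Cny^{1/4}$. By \eqref{eq:compare},
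w.h.p.\ $\Phi_n(x)-x\ge c\sqrt x$ on $[N^{-1/2},1/2]$. Hence $I_n=\Op(1)$, and the
claim follows.
\end{proof}

\end{document}
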